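\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\ot}{\otimes}
\newcommand{\va}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mfA}{\mathfrak{A}}
\newcommand{\mfB}{\mathfrak{B}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\tstc}{{}^C_H\Mm^H_{\mbA}}
\newcommand{\gsm}{\mathbin{\blacktriangleright\!\!<}}

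\begin{document}
\title{Two-sided two-cosided Hopf modules, Doi-Hopf modules and preantipodes for quasi-bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a quasi-bialgebra over a field, $\mbA$ an $H$-bicomodule algebra and $C$ an $H$-bimodule coalgebra. We construct a functor from the category $\tstc$ of two-sided two-cosided Hopf modules to a category of Doi-Hopf modules, and prove that it is an equivalence for all $\mbA$ and $C$ if and only if $H^{\op}$ has a preantipode. In this case $\tstc$ is equivalent to a module category whenever $C$ is finite dimensional. We also show that the isomorphism theorem of Bulacu and Caenepeel holds for every finite dimensional quasi-bialgebra. Finally, over every field, we construct a noetherian quasi-bialgebra $H$ such that $H$ and $H^{\op}$ have preantipodes, while the category of $H$-modules is not monoidally equivalent to the category of modules over any quasi-Hopf algebra. This answers a question of Saracco.
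\end{abstract}

\section{Introduction}
The modules over a quasi-bialgebra $H$, in the sense of Drinfeld \cite{d}, form a monoidal category whose associativity constraint may be nontrivial. Although $H$ has no comodules in the ordinary sense, it is a coalgebra in the category of $H$-bimodules, and this allowed Hausser and Nill \cite{hn3} to define Hopf bimodules. More generally, Bulacu and Caenepeel \cite{bc} attached a category $\tstc$ of two-sided two-cosided Hopf modules to every Drinfeld datum $(H,\mbA,C)$, consisting of $H$, a bicomodule algebra $\mbA$ and a bimodule coalgebra $C$. Their main theorem states that, if $H$ is a finite dimensional quasi-Hopf algebra, then $\tstc$ is isomorphic to a category of Doi-Hopf modules, and hence to a module category when $C$ is finite dimensional.

If one accepts an equivalence in place of an isomorphism, $H$ need not be finite dimensional. Extending a theorem of Schauenburg \cite{s1} for $\mbA=C=H$, Bulacu and Torrecillas \cite{bt} proved that, over any quasi-Hopf algebra with bijective antipode, $\tstc$ is equivalent to a category of generalized Yetter-Drinfeld modules. These are Doi-Hopf modules by \cite{bct}. In another direction, Saracco \cite{sa1}, following Ardizzoni and Pavarin \cite{ap}, showed that the structure theorem for ${}_H\Mm_H^H$ holds precisely when $H$ has a so-called preantipode. A quasi-bialgebra with a preantipode is a quasi-Hopf algebra if it is finite dimensional \cite{s3} or commutative \cite{sa1}. Whether this is so in general was left open in \cite{sa1,sa2}. For coquasi-bialgebras the answer is negative, because a comodule and its dual can have different dimensions \cite{s4,s3}.

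The aim of this paper is to find the exact condition on $H$ behind the Doi-Hopf description, and to show that it is strictly weaker than the existence of an antipode. In Section~\ref{se:3} we prove a structure theorem for two-sided Hopf modules over an arbitrary comodule algebra, adapting arguments from \cite{hn3,s3,sa1}. In Section~\ref{se:4} we associate to every Drinfeld datum a Doi-Hopf datum $(H\ot H^{\cop},\mbA,C^\vee)$ and a functor
\[
F:\ \tstc\to{}^{C^\vee}\Mm(H\ot H^{\cop})_{\mbA}.
\]
Our main result, Theorem~\ref{th:main}, says that $F$ is an equivalence for all $\mbA$ and $C$ if and only if $H^{\op}$ has a preantipode. If this holds and $C$ is finite dimensional, then $\tstc$ is equivalent to the category of modules over an algebra built on $k^{\dim C}\ot\mbA$. In Section~\ref{se:5} we complete the picture for isomorphisms: the theorem of \cite{bc} needs no antipode at all, and its finiteness assumptions are necessary. Our use of actions of monoidal categories in these sections follows Schauenburg \cite{s1,s2}.

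The second part of the paper answers Saracco's question. The argument used for coquasi-bialgebras is not available, since dimensions turn out to be preserved (Proposition~\ref{pr:dim}). In Section~\ref{se:6} we construct a quasi-bialgebra $H$ from a subgroup $\mu_2^3$ of $GL_4\times GL_4$. It is a finitely generated algebra and a finite module over its centre, and both $H$ and $H^{\op}$ have preantipodes. The model for this construction is the quasi-bialgebra associated to a subgroup of a finite group, see \cite{z,s4}. In Section~\ref{se:7} we use a parity obstruction in equivariant $K$-theory to prove that ${}_H\Mm$ is not monoidally equivalent to the category of modules over any quasi-Hopf algebra. Thus Theorem~\ref{th:main} covers quasi-bialgebras that cannot be brought within the scope of \cite{bc,bt} by a twist or a monoidal Morita equivalence.

\section{Preliminary results}\label{se:2}
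\subsection*{Quasi-bialgebras and preantipodes}
Throughout, $k$ is an arbitrary field, algebras are unital, and functors are $k$-linear. Our conventions for a quasi-bialgebra $(H,\Delta,\va,\Phi)$ are those of \cite{bc}. In particular $(id\ot\Delta)(\Delta(h))=\Phi(\Delta\ot id)(\Delta(h))\Phi^{-1}$, and we write
\[
\Delta(h)=\sum h_1\ot h_2,\qquad \Phi=\sum X^1\ot X^2\ot X^3,\qquad \Phi^{-1}=\sum x^1\ot x^2\ot x^3.
\]
The associativity constraints of ${}_H\Mm$, $\Mm_H$ and ${}_H\Mm_H$ are $m\mapsto\Phi m$, $m\mapsto m\Phi^{-1}$ and $m\mapsto\Phi m\Phi^{-1}$. The quasi-bialgebras $H^{\op}$ and $H^{\cop}$ have reassociators $\Phi^{-1}$ and $\sum x^3\ot x^2\ot x^1$. For a left $H$-module $M$ we put $\ov M=M/H^+M$, where $H^+=\ker\va$.

An antipode consists of an anti-algebra map $S:H\to H$ and elements $\alpha,\beta\in H$ with
\begin{gather*}
\sum S(h_1)\alpha h_2=\va(h)\alpha,\qquad \sum h_1\beta S(h_2)=\va(h)\beta,\\
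\sum X^1\beta S(X^2)\alpha X^3=1=\sum S(x^1)\alpha x^2\beta S(x^3).
\end{gather*}
If one exists, $H$ is a quasi-Hopf algebra. We do not require $S$ to be bijective.

\begin{definition}
A \emph{preantipode} \cite{sa1} of $H$ is a linear map $\Ss:H\to H$ such that, for all $h,h'\in H$,
\begin{equation}\label{pre}
\sum h_1\Ss(h'h_2)=\va(h)\Ss(h')=\sum\Ss(h_1h')h_2,\qquad\sum X^1\Ss(X^2)X^3=1.
\end{equation}
A \emph{skew preantipode} of $H$ is a preantipode $\Tt$ of $H^{\op}$. This means that
\begin{gather}
\sum\Tt(h_2h')h_1=\va(h)\Tt(h')=\sum h_2\Tt(h'h_1),\label{sk1}\\
\sum x^3\Tt(x^2)x^1=1.\label{sk2}
\end{gather}
\end{definition}

A quasi-Hopf algebra has the preantipode $h\mapsto\beta S(h)\alpha$. If $S$ is bijective, it also has the skew preantipode $h\mapsto S^{-1}(\alpha h\beta)$.

\subsection*{Comodule algebras and Doi-Hopf modules}
Let $\mfB$ be an algebra, $\lambda:\mfB\to H\ot\mfB$ an algebra map and $\Phi_\lambda\in H\ot H\ot\mfB$ an invertible element. For $X\in\Mm_H$ and $V\in\Mm_{\mfB}$, let $\mfB$ act on $X\ot V$ through $\lambda$. Then $\mfB$ is a \emph{left $H$-comodule algebra} if $\Mm_{\mfB}$ becomes a left $\Mm_H$-category, with the usual unit constraint and with associativity constraint
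\[
(X\ot Y)\ot V\to X\ot(Y\ot V),\qquad m\mapsto m\Phi_\lambda^{-1}.
\]
\emph{Right comodule algebras} $(\mfA,\rho,\Phi_\rho)$ are defined symmetrically, using $m\mapsto m\Phi_\rho^{-1}$ as the constraint $(V\ot X)\ot Y\to V\ot(X\ot Y)$. A \emph{bicomodule algebra} $\mbA$ carries both structures and an invertible element $\Phi_{\lambda,\rho}\in H\ot\mbA\ot H$, such that $\Mm_{\mbA}$ is an $\Mm_H$-bimodule category with middle constraint $m\mapsto m\Phi_{\lambda,\rho}^{-1}$. Evaluated on the regular modules, these conditions are the axioms given in \cite{hn1,bc}. The basic example is $\mbA=H$.

The following observation is standard.

\begin{lemma}\label{le:rec}
Suppose that $\Mm_{\mfB}$ is a left $\Mm_H$-category, that the action is the tensor product over $k$ on the underlying spaces and linear maps, and that the unit constraint is the usual one. Then the action comes from a left $H$-comodule algebra structure on $\mfB$.
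\end{lemma}

\begin{proof}
Put $\lambda(b)=(1\ot1)\cdot b\in H\ot\mfB$, and let $\Phi_\lambda^{-1}$ be the image of $1\ot1\ot1$ under the constraint of $H,H,\mfB$. Naturality with respect to the maps $H\to X$ and $\mfB\to V$ shows that $b$ acts on every $X\ot V$ as $\lambda(b)$, so $\lambda$ is an algebra map. In the same way, every constraint is right multiplication by $\Phi_\lambda^{-1}$, and this element is invertible because the constraints are.
\end{proof}

A right $H$-module coalgebra is a coalgebra $C$ in $\Mm_H$. The category ${}^C\Mm(H)_{\mfB}$ of \emph{Doi-Hopf modules} consists of the left $C$-comodules in the $\Mm_H$-category $\Mm_{\mfB}$. If $C$ is finite dimensional, then by \cite[Proposition 5.2]{bc} there is an algebra structure $C^*\gsm\mfB$ on $C^*\ot\mfB$, the generalized smash product, and an isomorphism
\begin{equation}\label{smash}
{}^C\Mm(H)_{\mfB}\cong\Mm_{C^*\gsm\mfB}
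\end{equation}
that does not change the underlying spaces. This holds for every quasi-bialgebra $H$.

\subsection*{Two-sided two-cosided Hopf modules}
For a right comodule algebra $\mfA$, the category ${}_H\Mm_{\mfA}$ is a right ${}_H\Mm_H$-category, with constraint $m\mapsto\Phi m\Phi_\rho^{-1}$. The right $H$-comodules in it are the \emph{two-sided Hopf modules}, and their category is denoted by ${}_H\Mm_{\mfA}^H$. Thus the coaction $\rho_M(m)=\sum m_{(0)}\ot m_{(1)}$ is a counital bimodule map with
\begin{equation}\label{coass}
(\rho_M\ot id)(\rho_M(m))\,\Phi_\rho^{-1}=\Phi^{-1}(id\ot\Delta)(\rho_M(m)).
\end{equation}
Kernels and cokernels in ${}_H\Mm_{\mfA}^H$ are computed on the underlying spaces.

For a bicomodule algebra $\mbA$, the category ${}_H\Mm_{\mbA}$ is an ${}_H\Mm_H$-bimodule category. Consequently ${}_H\Mm^H_{\mbA}$ is a left ${}_H\Mm_H$-category. The object $D\ot M$ has the diagonal actions and the coaction
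\begin{equation}\label{act}
d\ot m\mapsto\Phi^{-1}(d\ot\rho_M(m))\Phi_{\lambda,\rho},
\end{equation}
and the associativity constraint is $m\mapsto\Phi m\Phi_\lambda^{-1}$.

A \emph{Drinfeld datum} $(H,\mbA,C)$ consists of a quasi-bialgebra, a bicomodule algebra and a coalgebra $(C,\un\Delta,\un\va)$ in ${}_H\Mm_H$. We write $\un\Delta(c)=\sum c_{\un1}\ot c_{\un2}$. The objects of $\tstc$ are the left $C$-comodules in ${}_H\Mm_{\mbA}^H$, with coaction denoted by $n\mapsto\sum n_{[-1]}\ot n_{[0]}$. Written out, this is the definition in \cite{bc}. The forgetful functor $\tstc\to{}_H\Mm_{\mbA}^H$ is comonadic, with right adjoint $C\ot-$.

\section{Two-sided Hopf modules and skew preantipodes}\label{se:3}
Let $\mfA$ be a right $H$-comodule algebra. We give $V\in\Mm_{\mfA}$ the trivial left $H$-action and form the cofree comodule $\Gamma(V)=V\ot H\in{}_H\Mm_{\mfA}^H$. Its structure is
\begin{equation}\label{free}
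h'(v\ot h)a=(v\ot h'h)\rho(a),\qquad v\ot h\mapsto\sum(v\ot h_1\ot h_2)\Phi_\rho.
\end{equation}
The functor $\Gamma$ has the left adjoint $L(M)=\ov M$. The counit $\ov{v\ot h}\mapsto\va(h)v$ is bijective, and the unit is
\[
\eta_M:\ M\to\ov M\ot H,\qquad\eta_M(m)=\sum\ov{m_{(0)}}\ot m_{(1)}.
\]

\begin{lemma}\label{le:str}
If $H$ has a skew preantipode, then $\eta_M$ is bijective for all $M\in{}_H\Mm_{\mfA}^H$. Hence $L$ and $\Gamma$ are inverse equivalences.
\end{lemma}

\begin{proof}
Write $\Phi_\rho^{-1}=\sum\tilde x^1\ot\tilde x^2\ot\tilde x^3$ and define
\[
\tau(m)=\sum\tilde x^3\,\Tt(m_{(1)}\tilde x^2)\,m_{(0)}\,\tilde x^1.
\]
By (\ref{sk1}), $\tau(hm)=\va(h)\tau(m)$, so $\ov m\ot h\mapsto h\tau(m)$ is a well-defined map $\ov M\ot H\to M$. It is a left inverse of $\eta_M$:
\begin{eqnarray*}
\sum m_{(1)}\tau(m_{(0)})&=&\sum m_{(1)}\tilde x^3\,\Tt(m_{(0,1)}\tilde x^2)\,m_{(0,0)}\tilde x^1\\
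(\ref{coass})&=&\sum x^3m_{(1)_2}\Tt(x^2m_{(1)_1})x^1m_{(0)}\\
(\ref{sk1},\ref{sk2})&=&m.
\end{eqnarray*}
Thus $\eta_M$ is injective for every $M$. Let $M'$ be its cokernel. The map $L(\eta_M)$ is bijective because the counit is, and $L$ is right exact, so $\ov{M'}=0$. Since $\eta_{M'}$ is injective, $M'=0$.
\end{proof}

For a left $H$-module $D$ we put
\[
D^\vee=\ov{D\ot H},
\]
where $H$ acts diagonally. Right multiplication on the factor $H$ makes $D^\vee$ a right $H$-module. If $D$ is a bimodule, then $D^\vee$ is a right $H\ot H$-module, via $\ov{d\ot h}\cdot(h'\ot h'')=\ov{dh'\ot hh''}$.

Giving $D$ the trivial right action, we obtain from (\ref{act}) an object $D\ot H$ of ${}_H\Mm_H^H$, with coaction $d\ot h\mapsto\sum x^1d\ot x^2h_1\ot x^3h_2$. The unit $\eta$ of this object is
\[
\gamma_D:\ D\ot H\to D^\vee\ot H,\qquad\gamma_D(d\ot h)=\sum\ov{x^1d\ot x^2h_1}\ot x^3h_2.
\]

\begin{lemma}\label{le:conv}
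If $\gamma_H$ is bijective, then $H$ has a skew preantipode.
\end{lemma}

\begin{proof}
For $w\in H\ot H$ and $h,h'\in H$ we have
\begin{equation}\label{lin}
\gamma_H(\Delta(h)w)=(1\ot h)\gamma_H(w),\qquad\gamma_H(w(h'\ot h))=\gamma_H(w)(h'\ot\Delta(h)).
\end{equation}
Let $\kappa=(id\ot\va)\circ\gamma_H^{-1}$ and $\Tt(h)=\kappa(\ov{1\ot h}\ot1)$. By (\ref{lin}),
\[
\kappa(\ov{h'\ot h}\ot h'')=h''\,\Tt(h)\,h'.
\]
The relation $\sum\ov{h_1\ot h_2h'}=\va(h)\ov{1\ot h'}$ now gives the first equality in (\ref{sk1}). By (\ref{lin}) we also have $\sum\kappa(\ov{1\ot h'h_1}\ot h_2)=\va(h)\Tt(h')$, which is the second one. Finally, $\kappa(\gamma_H(1\ot1))=1$ is (\ref{sk2}).
\end{proof}

\begin{proposition}\label{pr:dim}
Let $H$ have a skew preantipode, and let $D$ be a left $H$-module. Then $D^\vee$ is finite dimensional if and only if $D$ is, and in that case $\dim D^\vee=\dim D$.
\end{proposition}

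\begin{proof}
All the maps $\gamma_D$ are bijective, by Lemma~\ref{le:str}. Choose a subspace $H_0\subseteq H$ of finite dimension $r$ with $\Phi\in H\ot H\ot H_0$. For $w\in D^\vee$, put $n=\gamma_D^{-1}(w\ot1)$. Since $\gamma_D^{-1}$ is colinear, (\ref{free}) gives
\[
\rho_{D\ot H}(n)=\sum\gamma_D^{-1}(wX^1\ot X^2)\ot X^3.
\]
The map $id\ot\va\ot id$ sends the left hand side to $n$, so $n\in D\ot H_0$. Therefore $\dim D^\vee\le r\dim D$.

Next, view $H^\vee$ as a right $H$-module through its first tensor factor, so that $D^\vee\cong H^\vee\ot_HD$. By (\ref{lin}), $\gamma_H$ identifies the free module $H\ot H$ with a direct sum of copies of $H^\vee$. Hence $H$ is a direct summand of $(H^\vee)^s$ for some finite $s$, and $\dim D\le s\dim D^\vee$.

The constants $r$ and $s$ do not depend on $D$. Moreover, $\Phi$ and $\gamma_{D'}$ induce linear isomorphisms
\[
(D\ot D')^\vee\cong\ov{D\ot(D'\ot H)}\cong\ov{D\ot(D'^\vee\ot H)}\cong D^\vee\ot D'^\vee.
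\]
Applying both inequalities to the $n$th tensor power of a finite dimensional $D$, taking $n$th roots and letting $n$ tend to infinity, we find $\dim D^\vee=\dim D$.
\end{proof}

\section{Two-sided two-cosided Hopf modules as Doi-Hopf modules}\label{se:4}
In this Section $(H,\mbA,C)$ is an arbitrary Drinfeld datum. We first need two lemmas, which produce the Doi-Hopf datum. Consider the invertible elements
\begin{eqnarray*}
\Theta&=&(1\ot\Phi_\rho)(id\ot\rho\ot id)(\Phi_{\lambda,\rho})\in H\ot\mbA\ot H\ot H,\\
\psi&=&\big(id\ot id\ot(id\ot\Delta)\rho\big)(\Phi_\lambda^{-1})\,(1\ot\Theta)=\sum\psi^1\ot\cdots\ot\psi^5.
\end{eqnarray*}
Let $\delta:\mbA\to(H\ot H^{\cop})\ot\mbA$ be the map $(id\ot\rho)\circ\lambda$ followed by the switch of the last two factors, and define $\Phi_\delta$ by
\[
\Phi_\delta^{-1}=\sum(\psi^1\ot\psi^5)\ot(\psi^2\ot\psi^4)\ot\psi^3.
\]
The next lemma is a form of the passage from bicomodule algebras to two-sided coactions in \cite{hn1}.

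\begin{lemma}\label{le:A}
$(\mbA,\delta,\Phi_\delta)$ is a left $H\ot H^{\cop}$-comodule algebra.
\end{lemma}

\begin{proof}
It suffices to check the axioms on right $H\ot H^{\cop}$-modules of the form $X\boxtimes X'$, the external tensor product of $X,X'\in\Mm_H$, since the regular module is of this form. The tensor product of $X\boxtimes X'$ and $Y\boxtimes Y'$ is $(X\ot Y)\boxtimes(Y'\ot X')$, and the associativity constraint consists of the canonical rebracketings in both components. The action of $X\boxtimes X'$ on $V\in\Mm_{\mbA}$ through $\delta$ is $X\ot(V\ot X')$. Right multiplication by $\psi$ is the canonical rebracketing
\[
(X\ot Y)\ot(V\ot(Y'\ot X'))\to X\ot((Y\ot(V\ot Y'))\ot X').
\]
In particular it is $\mbA$-linear. The pentagon and unit axioms are instances of the coherence theorem for the bimodule category $\Mm_{\mbA}$.
\end{proof}

For $D\in{}_H\Mm_H$ and $V\in\Mm_{\mbA}$, we identify $\ov{D\ot\Gamma(V)}$ with $D^\vee\ot V$ by switching factors. This is an identification of right $\mbA$-modules, if $\mbA$ acts on $D^\vee\ot V$ through $\delta$. By (\ref{act}) and (\ref{free}), the coaction of $D\ot\Gamma(V)$ is
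\begin{equation}\label{theta}
d\ot v\ot h\mapsto\sum(x^1d\ot v\ot x^2h_1\ot x^3h_2)\,\Theta.
\end{equation}
Up to the order of the factors, $\eta_{D\ot\Gamma(V)}$ is therefore $\gamma_D\ot id_V$ followed by right multiplication by $\Theta$.

Now define $\va^\vee(\ov{c\ot h})=\un\va(c)\va(h)$ and
\begin{equation}\label{comult}
\Delta^\vee(\ov{c\ot h})=\sum\ov{X^1c_{\un1}\ot x^3X^3_2h_2}\ot\ov{x^1X^2c_{\un2}\ot x^2X^3_1h_1}.
\end{equation}
The map $\Delta^\vee:C^\vee\to C^\vee\ot C^\vee$ is well defined, since it is induced by the composite of left $H$-linear maps
\[
C\ot H\xrightarrow{\un\Delta\ot id}(C\ot C)\ot H\xrightarrow{\ \Phi\ }C\ot(C\ot H)\xrightarrow{id\ot\gamma_C}C\ot(C^\vee\ot H).
\]
The formulas show that $\Delta^\vee$ and $\va^\vee$ are right $H\ot H^{\cop}$-linear.

\begin{lemma}\label{le:C}
$(C^\vee,\Delta^\vee,\va^\vee)$ is a right $H\ot H^{\cop}$-module coalgebra, and we have a functor
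\[
F:\ \tstc\to{}^{C^\vee}\Mm(H\ot H^{\cop})_{\mbA}.
\]
Here $F(N)=\ov N$ as a right $\mbA$-module, with coaction $\ov n\mapsto\sum\ov{n_{[-1]}\ot n_{[0](1)}}\ot\ov{n_{[0](0)}}$. If $L:{}_H\Mm_{\mbA}^H\to\Mm_{\mbA}$ is an equivalence, then so is $F$.
\end{lemma}

\begin{proof}
The functor $\tstc\to\Mm_{\mbA}$, $N\mapsto\ov N$, has the right adjoint $V\mapsto C\ot\Gamma(V)$. The associated comonad on $\Mm_{\mbA}$ is $V\mapsto C^\vee\ot V$, and its counit is $\va^\vee\ot id_V$. Its comultiplication is obtained by applying $L$ to the composite
\[
C\ot\Gamma(V)\to(C\ot C)\ot\Gamma(V)\to C\ot(C\ot\Gamma(V))\xrightarrow{id\ot\eta}C\ot\Gamma(C^\vee\ot V).
\]
The first two arrows send $c\ot v\ot h$ to
\[
\sum(X^1c_{\un1}\ot X^2c_{\un2}\ot v\ot X^3h)\,(id\ot id\ot\rho)(\Phi_\lambda^{-1}).
\]
Applying (\ref{theta}) to the last three factors, we obtain
\[
\sum(X^1c_{\un1}\ot x^1X^2c_{\un2}\ot v\ot x^2X^3_1h_1\ot x^3X^3_2h_2)\,\psi.
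\]
Passing to the quotients, we see that the comultiplication of the comonad is
\[
w\ot v\mapsto(\Delta^\vee(w)\ot v)\,\Phi_\delta^{-1}\qquad(w\in C^\vee,\ v\in V).
\]
By Lemma~\ref{le:A} and the naturality of the constraints, the comonad axioms say that the coalgebra axioms for $C^\vee$ hold after tensoring with $id_V$. As $C^\vee$ does not depend on $\mbA$, we may take $V=\mbA=H$, and it follows that $C^\vee$ is a coalgebra in $\Mm_{H\ot H^{\cop}}$.

The comodules over the comonad are now exactly the Doi-Hopf modules, and $F$ is the Eilenberg-Moore comparison functor. If $L$ is an equivalence, then $N\mapsto\ov N$ is a comonadic functor followed by an equivalence. It is then comonadic, which means that $F$ is an equivalence.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{th:main}
For a quasi-bialgebra $H$, the following assertions are equivalent.
\begin{itemize}
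\item[(a)] $H$ has a skew preantipode.
\item[(b)] For every Drinfeld datum $(H,\mbA,C)$, the functor
\[
F:\ \tstc\to{}^{C^\vee}\Mm(H\ot H^{\cop})_{\mbA}
\]
is an equivalence.
\item[(c)] For some Drinfeld datum with $\mbA\ne0$ and $C\neq0$, the map $\eta_N:N\to\ov N\ot H$ is bijective for all $N\in\tstc$.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b) follows from Lemmas~\ref{le:str} and \ref{le:C}.

(b)$\Rightarrow$(c). Take $\mbA=H$ and $C=k$. Then $C^\vee=k$ and $F=L$. A left adjoint that is an equivalence has a bijective unit.

(c)$\Rightarrow$(a). Let $M\in{}_H\Mm_{\mbA}^H$. Since $C\ne0$, the morphism $\un\va\ot id:C\ot M\to M$ is surjective. If $M'$ is its kernel, we obtain an exact sequence
\[
C\ot M'\to C\ot M\to M\to0
\]
in ${}_H\Mm_{\mbA}^H$. The first two terms underlie objects of $\tstc$, and $\Gamma L$ is right exact, so $\eta_M$ is bijective. Take $M=H\ot\Gamma(\mbA)$. By (\ref{theta}), $\gamma_H\ot id_{\mbA}$ is bijective. Since $\mbA\neq0$, so is $\gamma_H$, and Lemma~\ref{le:conv} applies.
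\end{proof}

Combining the theorem with Proposition~\ref{pr:dim} and (\ref{smash}), we obtain:

\begin{corollary}\label{co:mod}
Let $(H,\mbA,C)$ be a Drinfeld datum in which $H$ has a skew preantipode and $C$ is finite dimensional. Then $\dim C^\vee=\dim C$, and $\tstc$ is equivalent to the category of right modules over $(C^\vee)^*\gsm\mbA$.
\end{corollary}

\begin{remarks}
1) Some assumption on $H$ is needed in Corollary~\ref{co:mod}. If $H=k[t]$ with $t$ grouplike and $\mbA=C=k$, then $\tstc$ is the category of $\mathbb N$-graded $k[t]$-modules. It has infinitely many simple objects, and a finitely generated object maps onto only finitely many of them. So it has no finitely generated generator, and it is not equivalent to a module category.

2) Theorem~\ref{th:main} concerns the canonical functor $F$. We do not classify the data for which $\tstc$ is equivalent to a module category through some other functor. The next Section shows that this can happen without a skew preantipode.
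\end{remarks}

\section{The finite dimensional case}\label{se:5}
We now return to the original form of the theorem in \cite{bc}. We call an isomorphism of categories \emph{concrete} if it does not change the underlying spaces and linear maps. Recall that $C$ is a right $H\ot H^{\op}$-module coalgebra via $c\cdot(h\ot h')=h'ch$. The sufficiency in part 2) below can also be derived from the general construction of smash products in \cite{s2}.

\begin{theorem}\label{th:fin}
Let $(H,\mbA,C)$ be a Drinfeld datum.
\begin{itemize}
\item[1)] If $H$ is finite dimensional, then there are a left $H\ot H^{\op}$-comodule algebra $\mfB$, built on $H^*\ot\mbA\ot H$ and independent of $C$, and a concrete isomorphism $\tstc\cong{}^C\Mm(H\ot H^{\op})_{\mfB}$.
\item[2)] Assume that $\mbA\neq0$ and $C\ne0$. Then $\tstc$ is concretely isomorphic to a module category if and only if $H$ and $C$ are finite dimensional.
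\end{itemize}
\end{theorem}

\begin{proof}
1) The tensor product $\mbA\ot H^{\op}$ is a right $H\ot H^{\op}$-comodule algebra, and its right modules are the $(H,\mbA)$-bimodules. Switching tensor factors, we can therefore regard ${}_H\Mm^H_{\mbA}$ as a category of Doi-Hopf modules over $(H\ot H^{\op})^{\cop}$, with comodule algebra $\mbA\ot H^{\op}$ and module coalgebra $H^{\cop}$. By (\ref{smash}) it is concretely isomorphic to $\Mm_{\mfB}$, for an algebra $\mfB$ built on $H^*\ot\mbA\ot H$.

Transport the action (\ref{act}) of ${}_H\Mm_H=\Mm_{H\ot H^{\op}}$ to $\Mm_{\mfB}$. By Lemma~\ref{le:rec}, it comes from a left $H\ot H^{\op}$-comodule algebra structure on $\mfB$. Taking left $C$-comodules in both categories gives the required isomorphism.

2) Sufficiency follows from 1) and (\ref{smash}). Conversely, a concrete isomorphism with a module category implies that the forgetful functor from $\tstc$ to vector spaces preserves products. The functor ${}_H\Mm_{\mbA}\to\tstc$, $M\mapsto C\ot(M\ot H)$, also preserves products, being a right adjoint. So the canonical map
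\[
C\ot M^{\mathbb N}\ot H\to(C\ot M\ot H)^{\mathbb N}
\]
is bijective for the nonzero bimodule $M=H\ot\mbA$. If $C\ot H$ contained linearly independent elements $z_0,z_1,\dots$, then the sequence $(z_n\ot m)_n$ with $0\ne m\in M$ would not be in the image. Thus $C\ot H$ is finite dimensional.
\end{proof}

\section{A quasi-bialgebra with two preantipodes}\label{se:6}
Let $\Lambda=(\mathbb Z/2)^3$, with basis $g_1,g_2,g_3$, and consider the subgroups
\[
\Lambda_1=\langle g_1,g_2\rangle,\qquad\Lambda_2=\langle g_2,g_3\rangle.
\]
The letters $i,j,l,n$ will denote elements of $\Lambda$. Let $\Oo$ be the coordinate Hopf algebra of $G=GL_4\times GL_4$, with antipode $\sigma$ and comultiplication $f\mapsto\sum f_{(1)}\ot f_{(2)}$. For $t=1,2$, index the rows and columns of the $t$th factor by $\Lambda_t$, and let $z^t=(z^t_{ij})$ be its generic matrix. Giving $z^t_{ij}$ the degree $(i,j)$ makes $\Oo$ a $\Lambda\times\Lambda$-graded algebra, in which both determinants have degree $(0,0)$. We have
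\[
\Delta(\Oo_{i,j})\subseteq\sum_l\Oo_{i,l}\ot\Oo_{l,j},\qquad\sigma(\Oo_{i,j})=\Oo_{j,i},\qquad\va(\Oo_{i,j})=0\ \text{ for }i\neq j.
\]

Let $W=\bigoplus_{i,j}\Oo p_iq_j$ be the smash product whose left modules are the graded $\Oo$-modules. Thus $(p_i)$ and $(q_j)$ are commuting complete families of orthogonal idempotents, $X_{i,j}=p_iq_jX$ for a module $X$, and
\[
fp_l=p_{l+i}f,\qquad fq_l=q_{l+j}f\qquad(f\in\Oo_{i,j}).
\]
The category ${}_W\Mm$ is monoidal, with
\[
(X*Y)_{i,j}=\bigoplus_lX_{i,l}\ot Y_{l,j},
\]
the diagonal $\Oo$-action, and the associativity constraint of vector spaces. Let $E_n$ be the module with a basis $(v_l)_{l\in\Lambda}$, where $v_l$ has degree $(l,l+n)$ and $fv_l=\va(f)v_{l+i}$ for $f\in\Oo_{i,j}$. The unit object is $E_0$, the unit constraints delete the factor $v_l$, and $E_n*E_n\cong E_0$.

The product $*$ is induced by the multiplicative, coassociative, non-unital map
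\[
\Delta_W(fp_iq_j)=\sum_l\sum f_{(1)}p_iq_l\ot f_{(2)}p_lq_j,
\]
which we also write as $\Delta_W(w)=\sum w_{(1)}\ot w_{(2)}$. The antipode $\sigma$ extends to an involutive anti-automorphism of $W$, with $\sigma(p_i)=q_i$ and $\sigma(q_i)=p_i$. Put $\va_t(w)=\sum w_{(1)}\sigma(w_{(2)})$ and $\va_s(w)=\sum\sigma(w_{(1)})w_{(2)}$. Directly from the definitions,
\begin{equation}\label{ets}
\va_t(fp_iq_j)=\delta_{i,j}\va(f)p_{i+l},\qquad\va_s(fp_iq_j)=\delta_{i,j}\va(f)q_j\qquad(f\in\Oo_{l,n}).
\end{equation}
In fact $W$ is a weak Hopf algebra \cite{bns}, but we only need the formulas above.

Let $\pi_n$ be the $\Lambda\times\Lambda$ permutation matrix with entries $\delta_{i,j+n}$.

\begin{lemma}\label{le:u}
There is a family $u=(u_n)_{n\in\Lambda}$ of invertible $\Lambda\times\Lambda$ matrices over $\Oo$ such that
\begin{equation}\label{adm}
u_0=1,\qquad(u_n)_{ij}\in\Oo_{i+j,n},\qquad\va(u_n)=\pi_n.
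\end{equation}
\end{lemma}

\begin{proof}
Choose representatives $c$ for the two cosets of $\Lambda_t$. Let $y^t$ be the block diagonal matrix with $y^t_{i+c,j+c}=z^t_{ij}$ for $i,j\in\Lambda_t$. For $n\in\Lambda_t$, the matrix $y^t\pi_n(y^t)^{-1}$ is block diagonal. Its entry in position $(i+c,j+c)$ is $\sum_{l\in\Lambda_t}z^t_{i,l+n}\,\sigma(z^t_{lj})$, which has degree $(i+j,n)$, and $\va$ maps this matrix to $\pi_n$. Write each $n\in\Lambda$ as $n_1+n_2$ with $n_t\in\Lambda_t$, taking $0=0+0$, and put
\[
u_n=y^1\pi_{n_1}(y^1)^{-1}\,y^2\pi_{n_2}(y^2)^{-1}.\qedhere
\]
\end{proof}

The matrices $m$ with $m_{ij}\in\bigoplus_n\Oo_{i+j,n}$ form an algebra, graded by $n$, and $m\mapsto\sum m_{ij}p_j$ embeds it in $W$. In this way the members of any family satisfying (\ref{adm}) become units of $W$, with
\begin{equation}\label{uq}
u_nq_j=q_{j+n}u_n,\qquad u_nv_0=v_n\ \text{ in }E_0.
\end{equation}
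Put $e=q_0$ and
\[
J=\sum_nu_n^{-1}q_n\ot p_ne,\qquad\tilde J=\sum_nu_ne\ot p_ne.
\]
We write $J=\sum J^1\ot J^2$ and $\tilde J=\sum\tilde J^1\ot\tilde J^2$. From (\ref{uq}) we obtain
\begin{equation}\label{JJ}
J\tilde J=e\ot e,\quad\tilde JJ=\Delta_W(e),\quad J=(e\ot e)J\Delta_W(e),\quad\tilde J=\Delta_W(e)\tilde J(e\ot e).
\end{equation}
Let $H=H(u)$ be the algebra $eWe$, with unit $e$. It is spanned by the elements $fp_ie$ with $f\in\Oo_{l,0}$. We define $\va(fp_ie)=\delta_{i,0}\va(f)$, and we apply Drinfeld's twisting formulas to the partially invertible element $J$:
\[
\Delta(h)=J\Delta_W(h)\tilde J,\qquad\Phi=(1\ot J)(id\ot\Delta_W)(J)(\Delta_W\ot id)(\tilde J)(\tilde J\ot1).
\]

\begin{lemma}\label{le:H}
$H$ is a quasi-bialgebra, and $X\mapsto eX$ is a monoidal equivalence ${}_W\Mm\to{}_H\Mm$. The algebra $H$ is a finite module over a finitely generated central subalgebra; in particular it is noetherian.
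\end{lemma}

\begin{proof}
Since $q_n=u_neu_n^{-1}$, we have $WeW=W$, so $X\mapsto eX$ is an equivalence of categories. The algebra $H$ acts on $eE_0=kv_0$ through $\va$. By (\ref{JJ}), multiplication by $J$ is a natural bijection
\[
e(X*Y)\to eX\ot eY,
\]
with inverse given by $\tilde J$. It turns the action of $h$ into that of $\Delta(h)$, and the associativity constraint of $*$ into multiplication by $\Phi$.

It also respects the unit constraints. Indeed, for $y\in Y_{n,0}$ it sends $v_n\ot y\in e(E_0*Y)$ to $v_0\ot y$, by (\ref{uq}), and it fixes $x\ot v_0\in e(X*E_0)$ because $u_0=1$. So the monoidal structure transported to ${}_H\Mm$ is the one given by $\Delta$, $\va$ and $\Phi$. Its axioms, evaluated on the regular module, are the axioms of a quasi-bialgebra.

Finally, $\Oo$ is generated by finitely many homogeneous elements, and their squares lie in $\Oo_{0,0}$. Hence $\Oo$ is finite over $\Oo_{0,0}$, which is finitely generated by the Artin-Tate lemma. The algebra $\Oo_{0,0}$ is central in $W$, and $H$ is a direct summand of the finite $\Oo_{0,0}$-module $W$.
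\end{proof}

\begin{proposition}\label{pr:pre}
$H$ has a preantipode and a skew preantipode.
\end{proposition}

\begin{proof}
Put $\beta=\sum J^1\sigma(J^2)\in eW$ and $\alpha=\sum\sigma(\tilde J^1)\tilde J^2\in We$, and define
\[
\Ss:\ H\to H,\qquad\Ss(h)=\beta\sigma(h)\alpha.
\]
For $h\in H$, (\ref{ets}) gives $\va_t(h)=\va(h)\sigma(e)$ and $\va_s(h)=\va(h)e$. Also $\Delta(h)J=J\Delta_W(h)$ and $\tilde J\Delta(h)=\Delta_W(h)\tilde J$, by (\ref{JJ}). Therefore
\begin{eqnarray*}
\sum h_1\beta\sigma(h_2)&=&\sum J^1\va_t(h)\sigma(J^2)=\va(h)\sum J^1\sigma(J^2e)=\va(h)\beta,\\
\sum\sigma(h_1)\alpha h_2&=&\sum\sigma(\tilde J^1)\va_s(h)\tilde J^2=\va(h)\sum\sigma(\tilde J^1)e\tilde J^2=\va(h)\alpha.
\end{eqnarray*}
These identities imply the first two equalities in (\ref{pre}). For the third one, observe that (\ref{JJ}) yields
\[
(1\ot\tilde J)\Phi(J\ot1)=(id\ot\Delta_W)(J)(\Delta_W\ot id)(\tilde J).
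\]
Apply $w\ot w'\ot w''\mapsto w\sigma(w')w''$ to both sides. Since $\va_s(p_ne)=\delta_{n,0}e$ and $\va_t(u_ne)=p_n$, by (\ref{ets}) and (\ref{adm}), we find
\[
\sum X^1\Ss(X^2)X^3=\sum J^1\va_t(\tilde J^1)\va_s(J^2)\tilde J^2=\sum_ne\,p_n\,e\,p_ne=e.
\]
Thus $\Ss$ is a preantipode.

Since $\Oo$ is commutative and $2\Lambda=0$, there is an anti-automorphism $\theta$ of $W$ fixing $\Oo$ and all $p_i$ and $q_j$. It commutes with $\Delta_W$ and transposes the embedded matrices. The family $u'_n=\theta(u_n)^{-1}$ again satisfies (\ref{adm}), and its elements $J$ and $\tilde J$ are $(\theta\ot\theta)(\tilde J)$ and $(\theta\ot\theta)(J)$. Hence $\theta$ restricts to an isomorphism of quasi-bialgebras $H(u)^{\op}\to H(u')$. By the first part of the proof, $H(u')$ has a preantipode.
\end{proof}

\section{Preantipodes without antipodes}\label{se:7}
We keep the notation of Section~\ref{se:6}. The obstruction to an antipode lies in the Grothendieck group $K_0(W)$ of finitely generated projective left $W$-modules. Write $[i]$ for the basis elements of the group ring $\mathbb Z\Lambda$, and put
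\[
P_{i,j}=Wp_iq_j,\qquad U_t=\sum_{i\in\Lambda_t}[i]\quad(t=1,2).
\]

We need two known facts about the Grothendieck groups $K_0'(-,X)$ of equivariant coherent sheaves on a variety $X$. Representation rings are denoted by $R(-)$.
\begin{itemize}
\item[(K1)] If $G$ is a split reductive group with simply connected commutator subgroup, $T$ is a split maximal torus and $X$ is a $G$-variety, then the natural map $R(T)\ot_{R(G)}K_0'(G,X)\to K_0'(T,X)$ is bijective \cite[Proposition 31]{m}.
\item[(K2)] If a split torus $T'$ acts on $X$, and acts on $\mathbb G_m$ through a character $\chi$, then pull-back identifies $K_0'(T',X\times\mathbb G_m)$ with $K_0'(T',X)/(1-\chi)K_0'(T',X)$. This is Thomason's homotopy invariance theorem, combined with his localization sequence for the zero section of the trivial line bundle on $X$ with weight $\chi$ \cite{t,m}.
\end{itemize}

\begin{lemma}\label{le:K}
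There is an isomorphism
\[
K_0(W)\cong\mathbb Z\Lambda\ot_{\mathbb Z[U_1,U_2]}\mathbb Z\Lambda,\qquad[P_{i,j}]\mapsto[i]\ot[j].
\]
\end{lemma}

\begin{proof}
Let $T$ be the diagonal torus of $G=GL_4\times GL_4$. Its character group $\hat T$ has a basis indexed by the disjoint union of $\Lambda_1$ and $\Lambda_2$. Sending each basis element to its index defines a surjection $\hat T\to\Lambda$. Left and right translations grade $\Oo$ by $\hat T\times\hat T$, and this grading induces our grading by $\Lambda\times\Lambda$. (Sign conventions play no role, as $2\Lambda=0$.) Applying (K1) to $X=G/T$, for which $K_0'(G,G/T)=R(T)$, we get
\[
K_0'(T\times T,G)=K_0'(T,G/T)=R(T)\ot_{R(G)}R(T).
\]
Here tensor products of characters correspond to free graded $\Oo$-modules of rank one.

Choose a basis $\chi_1,\dots,\chi_{16}$ of the kernel of $\hat T\times\hat T\to\Lambda\times\Lambda$. The category of $\Lambda\times\Lambda$-graded $\Oo$-modules is equivalent to that of $\hat T\times\hat T$-graded modules over $\Oo[\xi_1^{\pm1},\dots,\xi_{16}^{\pm1}]$, where $\xi_a$ has degree $\chi_a$; the equivalence sets all $\xi_a$ equal to $1$. By repeated use of (K2), the Grothendieck group of finitely generated $W$-modules is the quotient of $R(T)\ot_{R(G)}R(T)$ by the elements $1-\chi_a$. This quotient is $\mathbb Z\Lambda\ot_{R(G)}\mathbb Z\Lambda$.

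The ring $\Oo$ is regular of finite dimension, and a graded $\Oo$-module is projective over $W$ if and only if it is projective over $\Oo$. So the group just computed is $K_0(W)$. Finally, $R(G)$ is generated by the exterior powers of the two standard representations and the inverses of the determinants. The four positive exterior powers of the $t$th one restrict to $U_t$, $2U_t-2$, $U_t$ and $1$. Hence the image of $R(G)$ in $\mathbb Z\Lambda$ is $\mathbb Z[U_1,U_2]$.
\end{proof}

Let $\omega$ be the involution of $K_0(W)$ that switches the two tensor factors. Put $g=g_1+g_2+g_3$, and define a homomorphism
\[
d:\ K_0(W)\to\mathbb Z,\qquad d([Q])=\dim\Hom_W(Q,E_g).
\]

\begin{lemma}\label{le:par}
If $\zeta\in K_0(W)$ and $\omega(\zeta)=\zeta$, then $d(\zeta)$ is even.
\end{lemma}

\begin{proof}
With $s_a=1+[g_a]$, we have
\[
\mathbb F_2\Lambda=\mathbb F_2[s_1,s_2,s_3]/(s_1^2,s_2^2,s_3^2),\qquad U_1=s_1s_2,\qquad U_2=s_2s_3.
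\]
Let $\varphi:\mathbb F_2\Lambda\to\mathbb F_2$ give the coefficient of $[g]$ in the group basis. This is also the coefficient of $s_1s_2s_3$ in the monomial basis. Since $d([P_{i,j}])=\dim(E_g)_{i,j}=\delta_{i+j,g}$, the reduction of $d$ modulo $2$ is $x\ot y\mapsto\varphi(xy)$.

Now $\mathbb F_2\Lambda=R'\oplus R''$, where
\[
R'=\langle1,\ s_2,\ s_1s_2,\ s_2s_3\rangle,\qquad R''=\langle s_1,\ s_3,\ s_1s_3,\ s_1s_2s_3\rangle
\]
are linear spans. Both are stable under multiplication by $U_1$ and $U_2$, and $\varphi(R'R')=\varphi(R''R'')=0$. Write $x=x'+x''$ according to this decomposition. By Lemma~\ref{le:K} and the stability of $R'$ and $R''$, the formula $b(x\ot y)=\varphi(x'y'')$ defines a homomorphism $b:K_0(W)\to\mathbb F_2$. We have $\varphi(xy)=\varphi(x'y'')+\varphi(y'x'')$, so $d\equiv b+b\circ\omega$ modulo $2$. Therefore $d(\zeta)\equiv2b(\zeta)=0$.
\end{proof}

To use this, we have to express a consequence of the antipode in categorical terms. For $Y\in{}_W\Mm$, let $Y^\sigma$ be the right $W$-module $Y$ with action $y\cdot w=\sigma(w)y$.

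\begin{lemma}\label{le:dual}
Let $H'$ be a quasi-Hopf algebra, ${}_{H'}\Mm\to{}_W\Mm$ a monoidal equivalence, and $Q$ the image of the regular module $H'$. Then $Q$ is finitely generated projective, and $\omega([Q])=[Q]$.
\end{lemma}

\begin{proof}
Being finitely generated projective is preserved by equivalences. Let $(S,\alpha,\beta)$ be the antipode of $H'$, and put $p_R=\sum x^1\ot x^2\beta S(x^3)$. We recall the identities
\[
\sum\Delta(h_1)p_R(1\ot S(h_2))=p_R(h\ot1),\qquad\sum\Delta(X^1)p_R(1\ot S(X^2)\alpha X^3)=1\ot1,
\]
which go back to Drinfeld \cite{d} and do not require $S$ to be bijective (see \cite{hn1} and \cite[Section 3]{s3}). Together they give
\[
h\ot1=\sum\Delta(X^1h_1)p_R(1\ot S(X^2h_2)\alpha X^3).
\]
For $M\in{}_{H'}\Mm$, it follows from this and the antipode axioms that
\[
\ov{H'\ot M}\to M,\qquad\ov{h\ot m}\mapsto S(h)\alpha m,
\]
is a natural isomorphism, with inverse $m\mapsto\ov{p_R(1\ot m)}$. Let $V$ be a vector space. Viewed as a trivial $H'$-module, it is a direct sum of copies of the unit object, and we obtain $\Hom_{H'}(H'\ot M,V)\cong\Hom_k(\Hom_{H'}(H',M),V)$. Transporting this along the equivalence, we find
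\begin{equation}\label{e1}
\Hom_W(Q*X,V\ot E_0)\cong\Hom_k(\Hom_W(Q,X),V),
\end{equation}
naturally in $X\in{}_W\Mm$ and in $V$.

We compute the left hand side directly. Given a morphism $Q*X\to V\ot E_0$, compose it with the projection $Q\ot X\to Q*X$ and with the map $V\ot E_0\to V$ that sends every $v\ot v_l$ to $v$. This identifies the morphisms with the bilinear maps $B:Q\times X\to V$ such that
\begin{itemize}
\item[-] $\sum B(f_{(1)}y,f_{(2)}x)=\va(f)B(y,x)$ for all $f\in\Oo$;
\item[-] $B$ vanishes on $Q_{i,l}\times X_{n,j}$ unless $l=n$ and $i=j$.
\end{itemize}
The first condition is equivalent to $B(wy,x)=B(y,\sigma(w)x)$ for $w\in\Oo$. The second is the same identity for $w=p_i$ and $w=q_l$. Consequently
\begin{equation}\label{e2}
\Hom_W(Q*X,V\ot E_0)\cong\Hom_k(Q^\sigma\ot_WX,V).
\end{equation}
By (\ref{e1}), (\ref{e2}) and the Yoneda lemma, $Q^\sigma\ot_WX\cong\Hom_W(Q,X)$ naturally in $X$. For $X=W$ this gives $Q^\sigma\cong\Hom_W(Q,W)$ as right $W$-modules, and hence $Q\cong\Hom_W(Q^\sigma,W)$.

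The additive functor $P\mapsto\Hom_W(P^\sigma,W)$ preserves finitely generated projectives. It sends $P_{i,j}$ to $P_{j,i}$, because $P_{i,j}^\sigma\cong p_jq_iW$. By Lemma~\ref{le:K} it induces $\omega$ on $K_0(W)$, so $\omega([Q])=[Q]$.
\end{proof}

\begin{theorem}\label{th:ex}
Over every field $k$ there is a quasi-bialgebra $H$ with the following properties.
\begin{itemize}
\item[1)] $H$ is a finitely generated noetherian algebra and a finite module over its centre.
\item[2)] $H$ has a preantipode and a skew preantipode.
\item[3)] There is no quasi-Hopf algebra $H'$ such that ${}_{H'}\Mm$ and ${}_H\Mm$ are equivalent as $k$-linear monoidal categories. In particular, $H$ is not a quasi-Hopf algebra.
\end{itemize}
\end{theorem}

\begin{proof}
Take $H=H(u)$, with $u$ as in Lemma~\ref{le:u}. Properties 1) and 2) follow from Lemma~\ref{le:H} and Proposition~\ref{pr:pre}.

Suppose that a quasi-Hopf algebra $H'$ as in 3) exists. By Lemma~\ref{le:H}, there is a monoidal equivalence ${}_{H'}\Mm\to{}_W\Mm$. Let $Q$ be the image of $H'$. By Lemmas~\ref{le:dual} and \ref{le:par}, $\dim\Hom_W(Q,E_g)$ is even.

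On the other hand, $E_g$ corresponds to an $H'$-module $M$, and $E_g*E_g\cong E_0$ gives $M\ot M\cong k$. Therefore
\[
\dim\Hom_W(Q,E_g)=\dim\Hom_{H'}(H',M)=\dim M=1,
\]
a contradiction.
\end{proof}

\begin{remark}
Theorem~\ref{th:main} and Corollary~\ref{co:mod} apply to the quasi-bialgebra of Theorem~\ref{th:ex}. By \cite{sa1}, it also satisfies the structure theorem for ${}_H\Mm_H^H$. Since $H(u)^{\op}\cong H(u')$, property 3) holds for $H^{\op}$ as well.

The obstruction is a torsion phenomenon. Put $U=\sum_{i\in\Lambda}[i]$. The regular $H$-module corresponds to $We$, whose class is $U\ot1$. We have $d(U\ot1)=1$, so $U\ot1\neq1\ot U$ by Lemma~\ref{le:par}. Since $2U=U_1U_2$, the difference of these two classes has order exactly $2$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{ap} A. Ardizzoni and A. Pavarin, Preantipodes for dual quasi-bialgebras, {\sl Israel J. Math.} {\bf 192} (2012), 281--295.

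\bibitem{bns} G. B\"ohm, F. Nill and K. Szlach\'anyi, Weak Hopf algebras I. Integral theory and $C^*$-structure, {\sl J. Algebra} {\bf 221} (1999), 385--438.

\bibitem{bc} D. Bulacu and S. Caenepeel, Two-sided two-cosided Hopf modules and Doi-Hopf modules for quasi-Hopf algebras, {\sl J. Algebra} {\bf 270} (2003), 55--95; arXiv:math/0211430.

\bibitem{bct} D. Bulacu, S. Caenepeel and B. Torrecillas, Doi-Hopf modules and Yetter-Drinfeld modules for quasi-Hopf algebras, {\sl Comm. Algebra} {\bf 34} (2006), 3413--3449.

\bibitem{bt} D. Bulacu and B. Torrecillas, Two-sided two-cosided Hopf modules and Yetter-Drinfeld modules for quasi-Hopf algebras, {\sl Appl. Categ. Structures} {\bf 14} (2006), 503--530.

\bibitem{d} V. G. Drinfeld, Quasi-Hopf algebras, {\sl Leningrad Math. J.} {\bf 1} (1990), 1419--1457.

\bibitem{hn1} F. Hausser and F. Nill, Diagonal crossed products by duals of quasi-quantum groups, {\sl Rev. Math. Phys.} {\bf 11} (1999), 553--629.

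\bibitem{hn3} F. Hausser and F. Nill, Integral theory for quasi-Hopf algebras, arXiv:math/9904164.

\bibitem{m} A. S. Merkurjev, Equivariant $K$-theory, in {\sl Handbook of $K$-theory}, Springer, Berlin, 2005, 925--954.

\bibitem{sa1} P. Saracco, On the structure theorem for quasi-Hopf bimodules, {\sl Appl. Categ. Structures} {\bf 25} (2017), 3--28; arXiv:1501.06061.

\bibitem{sa2} P. Saracco, Antipodes, preantipodes and Frobenius functors, {\sl J. Algebra Appl.} {\bf 20} (2021), no.~7; arXiv:1906.03435.

\bibitem{s1} P. Schauenburg, Hopf modules and the double of a quasi-Hopf algebra, {\sl Trans. Amer. Math. Soc.} {\bf 354} (2002), 3349--3378.

\bibitem{s4} P. Schauenburg, Hopf algebra extensions and monoidal categories, in {\sl New directions in Hopf algebras}, MSRI Publ. {\bf 43}, Cambridge Univ. Press, 2002, 321--381.

\bibitem{s2} P. Schauenburg, Actions of monoidal categories and generalized Hopf smash products, {\sl J. Algebra} {\bf 270} (2003), 521--563.

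\bibitem{s3} P. Schauenburg, Two characterizations of finite quasi-Hopf algebras, {\sl J. Algebra} {\bf 273} (2004), 538--550; arXiv:math/0207069.

\bibitem{t} R. W. Thomason, Algebraic $K$-theory of group scheme actions, in {\sl Algebraic topology and algebraic $K$-theory}, Ann. of Math. Stud. {\bf 113}, Princeton Univ. Press, 1987, 539--563.

\bibitem{z} Y. Zhu, Hecke algebras and representation ring of Hopf algebras, in {\sl First International Congress of Chinese Mathematicians}, AMS/IP Stud. Adv. Math. {\bf 20}, Amer. Math. Soc., 2001, 219--227.
\end{thebibliography}
\end{document}
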